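\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remi}[thm]{Reminder}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exam}[thm]{Example}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
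\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fin}{\hfill$\bullet$}

\begin{document}

\title{Optimal Diagonal Bounds for Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a finitely generated graded module of dimension $\leq d$ over a Noetherian homogeneous ring with Artinian base ring, and let $(d^i_M(m))$ be its cohomology table. We determine the order of magnitude of the best bound for the Castelnuovo-Mumford regularity in terms of the diagonal of this table, at every level: for $1\leq j<d$,
\[\reg^{j+1}(M)\leq 5^d\Big(\sum_{i\geq j}d^i_M(-i)\Big)^{1/j},\]
and the exponent $1/j$ is optimal. The classical bounds are polynomials whose degree grows exponentially with $d$. For $j=1$ we find the exact bound $\reg^2(M)\leq \sum_{i\geq 1}\binom{d-2}{i-1}d^i_M(-i)$, with an additive correction depending only on $d$ in characteristics smaller than $d-2$.

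We deduce bounds of optimal order for quasi-diagonals, for the entries of the cohomology table, and for the vanishing of cohomology in negative degrees.
\end{abstract}

\maketitle

\section{Introduction}

Brodmann, Jahangiri and Linh \cite{BJL1}, \cite{BJL2} studied which data bound the cohomology of a projective scheme with coefficients in a coherent sheaf. They showed that a set of entries of the cohomology table does so precisely if it contains a quasi-diagonal. This paper treats the quantitative side of their question: \emph{how large can cohomology be, and how far can it extend, once these entries are given?}

\smallskip

Fix an integer $d\geq 2$. As in \cite{BJL2}, we write $(R,M)\in\D^d$ if $R$ is a Noetherian homogeneous ring whose base ring $R_0$ is Artinian and $M$ is a finitely generated graded $R$-module of dimension at most $d$. Let $d^i_M(m)$ be the $R_0$-length of $H^i(\Proj(R),\widetilde M(m))$. The numbers $d^i_M(-i)$ form the \emph{cohomology diagonal} of $M$, and we set
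\[\sigma_j(M):=\sum_{i=j}^{d-1}d^i_M(-i).\]
For $j\geq 1$ the regularity of $M$ at and above level $j+1$ is
\[\reg^{j+1}(M)=\sup\{m+i+1\mid i\geq j,\ d^i_M(m)\neq 0\}.\]
In particular $\reg^2(M)$ is the regularity of the sheaf $\widetilde M$.

\smallskip

The principle that $\sigma_j(M)$ bounds $\reg^{j+1}(M)$ has its origin in the work of Mumford \cite{Mum} and Kleiman \cite{Kl}. Explicit bounds were given by Brodmann, Matteotti and Minh \cite{BMM} (see also \cite{Bro} and \cite[Chapter 16]{BS}). They come from iterated hyperplane sections, and they are polynomials in the diagonal whose degree grows exponentially with $d-j$. Our main result says that the true exponent is $1/j$, whatever the dimension (see Theorem \ref{main} and Example \ref{segre}):

\begin{quote}\itshape
For all $(R,M)\in\D^d$ and $1\leq j<d$ we have
\[\reg^{j+1}(M)\leq 5^d\,\sigma_j(M)^{1/j}.\]
For each $h\geq 1$ there is a pair $(R,M)\in\D^d$ with $\sigma_0(M)\leq h$ and $\reg^{j+1}(M)\geq\lfloor h^{1/j}\rfloor$.
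\end{quote}

We have not optimized the factor $5^d$. For the regularity of the sheaf itself, however, we obtain the exact bound (see Theorem \ref{linear} and Proposition \ref{sharp}):

\begin{quote}\itshape
If all residue fields of $R_0$ have characteristic $0$ or at least $d-2$, then
\[\reg^2(M)\leq\sum_{i=1}^{d-1}\binom{d-2}{i-1}d^i_M(-i).\]
Equality occurs for every choice of the numbers $d^i_M(-i)$, $i\geq 1$, with $d^1_M(-1)\neq 0$. For arbitrary $R_0$ the bound holds after adding $\lfloor (d-3)^2/4\rfloor$.
\end{quote}

The case of the diagonal values $0,1,0,\dots,0$ gives the vanishing theorem for Koszul modules from which Aprodu, Farkas, Papadima, Raicu and Weyman \cite{AFPRW} deduced Green's conjecture for generic curves. Examples of Raicu and VandeBogert \cite{RV} show that a correction is needed in characteristic $d-3$ (see Remark \ref{koszul}).

\smallskip

In Section 6 we extend the main result to all quasi-diagonals (Corollary \ref{quasi}) and find the order of magnitude of the entries to the right of the diagonal (Corollary \ref{size}). We also prove an effective form, with optimal exponents, of the Enriques-Severi-Zariski-Serre vanishing theorem (see Theorem \ref{severi}):

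\begin{quote}\itshape
Let $0\leq i<\delta<d$ and let $\widetilde M$ have depth at least $\delta$ at all closed points. Then $d^i_M(m)=0$ whenever
\[m+i\leq -5^d\Big(\sum_{l\leq i}d^l_M(-l)\Big)^{1/(\delta-i)}.\]
\end{quote}

\smallskip

The proofs begin by replacing $\widetilde M$ with a vector bundle whose dual is $0$-regular (Section 3). This is a variant of the monads of Beilinson \cite{Bei}, of Eisenbud, Fl{\o}ystad and Schreyer \cite{EFS} and of Eisenbud and Schreyer \cite[Section 3]{ES}. The linear bound (Section 4) then follows by the exterior power method of \cite{GLP} and \cite{Laz1}. The closest earlier work here is that of Rathmann, who remarks in \cite[2.4]{Rat} that over $\mathbb C$ this method can be applied to the free monad of any coherent sheaf $\cF$, if the groups $H^q(\cF\otimes\Omega^p(p))$ are known. Thus some linear bound for $\reg^2$ in characteristic $0$ is implicit in his remark. What Section 4 adds is the exact bound and the case of arbitrary base rings.

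\smallskip

Exterior powers do not give the exponent $1/j$. For this we pass to positive characteristic and use induction over all subvarieties (Section 5). We show that, in a suitable range, every non-zero form on a subvariety acts surjectively on the cohomology of high Frobenius pullbacks of the bundle. This cohomology must then either vanish or be larger than the diagonal allows. The setting is that of Arapura's Frobenius amplitude \cite{Ara}, and the surjectivity is proved with a test element in the sense of Hochster and Huneke \cite{HH}. For line bundles, a qualitative passage from asymptotically small cohomology to vanishing occurs in \cite{FKL}.

\section{Preliminaries}

Here we fix notation and collect some standard facts.

\begin{nota}\label{nota}
Throughout, $n:=d-1\geq 1$. The letter $W$ denotes a field or a discrete valuation ring, and $K$ denotes its residue field. A \emph{complex} on $\PP^n_W$ is an object $\cF$ of the bounded derived category of coherent sheaves. We write $\cH^i(\cF)$ for its cohomology sheaves and $H^i(\cF)$ for its hypercohomology modules. Over a field, $h^i$ is the dimension of $H^i$.

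We call $\cF$ \emph{non-positive} if $\cH^i(\cF)=0$ for all $i>0$. In this case $H^i(\cF(m))=0$ for all $i>n$. Let $\mu_i(\cF)$ be the minimal number of generators of the $W$-module $H^i(\cF(-i))$, and set
\[\rho_j(\cF):=\sup\{m+i+1\mid i\geq j,\ H^i(\cF(m))\neq 0\}.\]
Finally we put
\[\varepsilon(K):=\begin{cases}0&\text{if }\operatorname{char}K=0\text{ or }\operatorname{char}K\geq n-1,\\ \lfloor (n-2)^2/4\rfloor&\text{otherwise,}\end{cases}\]
and we let $\varepsilon(R_0)$ be the maximum of $\varepsilon(K)$ over the residue fields $K$ of $R_0$. \fin
\end{nota}

\begin{remi}\label{reduction}
\emph{(Reduction to projective space)} Let $(R,M)\in\D^d$. The table of $M$ is the sum of the tables which belong to the local factors of $R_0$. All our bounds are increasing functions of the entries, so we may always assume that $R_0$ is local, with maximal ideal $\mathfrak m_0$. The base change to $R_0[T]_{\mathfrak m_0R_0[T]}$ preserves the table and makes the residue field infinite. Then $M$ is finitely generated over $R_0[x_0,\dots,x_n]$ for suitable linear forms $x_0,\dots,x_n$.

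By Cohen's structure theorem there is a ring $W$ as above and a local homomorphism $W\to R_0$ which induces an isomorphism of residue fields. As a module over the polynomial ring $W[x_0,\dots,x_n]$, the module $M$ defines a coherent sheaf $\cF$ on $\PP^n_W$. By base ring independence and the Serre-Grothendieck correspondence \cite{BS}, the $W$-module $H^i(\cF(m))$ has length $d^i_M(m)$. Hence $\mu_i(\cF)\leq d^i_M(-i)$, and $\rho_j(\cF)=\reg^{j+1}(M)$ for $j\geq 1$. \fin
\end{remi}

\begin{remi}\label{regular}
\emph{(Regularity on projective space)} (A) Let $\cF$ be a complex on $\PP^n_W$. By the Koszul complex of $x_0,\dots,x_n$, the module $H^i(\cF(m+1))$ has a filtration whose quotients are subquotients of the modules
\[H^{i+t}(\cF(m-t))^{\oplus\binom{n+1}{t+1}},\qquad t=0,\dots,n.\]
So, if $H^i(\cF(-i))=0$ for all $i\geq j$, then $\rho_j(\cF)\leq 0$. Moreover $H^i(\cF(m))=H^0(\cH^i(\cF)(m))$ for $m\gg 0$.

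\smallskip

(B) A coherent sheaf $\cG$ on $\PP^n_K$ is \emph{$r$-regular} if $\rho_1(\cG)\leq r$. It is $0$-regular if and only if it has a finite resolution whose $t$-th term is a sum of copies of $\cO(-t)$. In this case $H^0(\cG)\otimes\cO\to\cG$ is surjective with $1$-regular kernel. Tensor products of $0$-regular vector bundles are $0$-regular. See \cite[Section 1.8]{Laz2}; the proofs given there work over any field.

\smallskip

(C) If $\cdots\to\cG_1\to\cG_0\to\cG\to 0$ is an exact sequence of coherent sheaves on $\PP^n_K$ and $H^{i+t}(\cG_t)=0$ for all $t\geq 0$, then $H^i(\cG)=0$.

\smallskip

(D) Let $0\leq a\leq n$ and $a-n\leq s\leq a$. By Bott's formula, the sheaf $\Omega^a(s)$ on $\PP^n_K$ has no cohomology if $s\neq 0$, and its only cohomology for $s=0$ is $H^a(\Omega^a)=K$. The bundle $\Omega^a(a+1)$ is $0$-regular and has degree $\binom{n-1}{a}$. \fin
\end{remi}

\section{Approximation by Vector Bundles}

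We show that all vanishing questions to the right of the diagonal reduce to the following class of bundles.

\begin{defin}
A \emph{linear coresolution} of a sheaf $\cN$ on projective $n$-space is an exact sequence
\[0\to\cN\to\cL^0\to\cL^1\to\cdots\to\cL^n\to 0\qquad\text{with }\cL^i=\cO(i)^{b_i}.\]
We call $b_0,\dots,b_n$ its \emph{ranks}. Such a sequence splits locally. So $\cN$ is locally free and the sequence stays exact under base change. Over a field, $\cN^\vee$ is $0$-regular by Reminder \ref{regular}(B). \fin
\end{defin}

\begin{lem}\label{monad}
Let $\cF$ be a non-positive complex on $\PP^n_W$. Then there are a bundle $\cN_W$ on $\PP^n_W$ with a linear coresolution and a morphism $\cN_W\to\cF$ such that for $1\leq i\leq n$:
\begin{enumerate}
\item[(a)] $H^i(\cN_W(m))\to H^i(\cF(m))$ is surjective for all $m\geq -i$;
\item[(b)] $H^i(\cN_W(-i))$ is a free $W$-module of rank $\mu_i(\cF)$.
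\end{enumerate}
\end{lem}

\begin{proof}
For $i=n+1,n,\dots,0$ we construct a complex $\cL_{(i)}=(\cL^i\to\cdots\to\cL^n)$, with $\cL^l=\cO(l)^{b_l}$ in cohomological degree $l$, and a triangle
\[\cL_{(i)}\to\cF\to\cC_i\to\cL_{(i)}[1]\]
such that $H^l(\cC_i(-l))=0$ for all $l\geq i$. We start with $\cL_{(n+1)}=0$ and $\cC_{n+1}=\cF$.

Let $i\leq n$ and assume that $\cL_{(i+1)}$ is constructed. There is an exact sequence
\[0\to H^i(\cF(-i))\to H^i(\cC_{i+1}(-i))\to H^{i+1}(\cL_{(i+1)}(-i)).\]
Its last term is the kernel of $H^0(\cL^{i+1}(-i))\to H^0(\cL^{i+2}(-i))$. Hence the image $Z$ of the last map is free, and $H^i(\cC_{i+1}(-i))\cong H^i(\cF(-i))\oplus Z$. Minimal generators of the first summand and the identity of $Z$ give a surjection
\[W^{b_i}:=W^{\mu_i(\cF)}\oplus Z\longrightarrow H^i(\cC_{i+1}(-i)).\]
It corresponds to a morphism $\cL^i[-i]\to\cC_{i+1}$, where $\cL^i:=\cO(i)^{b_i}$. Let $\cC_i$ be its cone.

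The composition $\cL^i[-i]\to\cL_{(i+1)}[1]$ is the chain map given by the projection $W^{b_i}\to Z\subseteq H^0(\cL^{i+1}(-i))$. We use this map, up to sign, as the differential $\cL^i\to\cL^{i+1}$. The octahedral axiom yields the required triangle. For $l\geq i$ we have $H^{l+1-i}(\cO(i-l))=0$, so that $H^l(\cC_i(-l))$ is the cokernel of
\[H^{l-i}(\cL^i(-l))\to H^l(\cC_{i+1}(-l)).\]
This cokernel vanishes for $l>i$ by induction and for $l=i$ by construction.

By Reminder \ref{regular}(A) we now have $H^l(\cC_0(m))=0$ for $l\geq 0$ and $m\geq -l$, and therefore $\cH^l(\cC_0)=0$ for $l\geq 0$. It follows that $\cH^l(\cL_{(0)})\cong\cH^l(\cF)=0$ for $l\geq 1$. So $\cL_{(0)}$ is a linear coresolution of $\cN_W:=\cH^0(\cL_{(0)})$, and (a) holds.

For $1\leq i\leq n$ the sheaves $\cL^l(-i)$ have no higher cohomology, and they have no sections if $l<i$. Thus $H^i(\cN_W(-i))$ is the kernel of the projection $W^{b_i}\to Z$. This proves (b).
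\end{proof}

\begin{prop}\label{approx}
Let $\cF$ be a non-positive complex on $\PP^n_W$ and let $\mu_i:=\mu_i(\cF)$. Then there is a bundle $\cN$ on $\PP^n_K$ with a linear coresolution of ranks $b_0,\dots,b_n$ such that for $1\leq j\leq n$:
\begin{enumerate}
\item[(a)] $\rho_j(\cF)\leq\max\{0,\rho_j(\cN)\}$;
\item[(b)] $-\deg\cN\leq\sum_{i=1}^n\binom{n-1}{i-1}\mu_i$;
\item[(c)] $b_j\leq 2^n(\mu_j+\cdots+\mu_n)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cN$ be the closed fibre of the bundle $\cN_W$ of Lemma \ref{monad}. The map $H^i(\cN_W(m))\otimes_WK\to H^i(\cN(m))$ is injective. So (a) follows from Nakayama's lemma and Lemma \ref{monad}(a).

The degree and the ranks $b_j$ can be computed on the generic fibre $\cN'$ of $\cN_W$. By Lemma \ref{monad}(b) we have $h^i(\cN'(-i))=\mu_i$ for $1\leq i\leq n$. For any bundle $\cV$ and any hyperplane $H$,
\[h^i(\cV|_H(-i))\leq h^i(\cV(-i))+h^{i+1}(\cV(-i-1)).\]
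We apply this $n-1$ times and obtain, for a line $\ell$,
\[-\deg\cN'=-\chi(\cN'|_\ell(-1))\leq h^1(\cN'|_\ell(-1))\leq\sum_{i=1}^n\binom{n-1}{i-1}\mu_i.\]

To prove (c), tensor the coresolution of $\cN'$ with $\Omega^{n-j}(-j)$. By Reminder \ref{regular}(D) only the $j$-th term has cohomology, whence $b_j=h^n(\cN'\otimes\Omega^{n-j}(-j))$. Now the exact sequence
\[0\to\Omega^{n-j}\to\cO(j-n)^{\binom{n+1}{n-j}}\to\cdots\to\cO(-1)^{n+1}\to\cO\to 0,\]
tensored with $\cN'(-j)$, gives $b_j\leq\sum_{t=0}^{n-j}\binom{n+1}{t}\mu_{j+t}$. Finally $\binom{n+1}{t}\leq 2^n$.
\end{proof}

\section{The Linear Bound}

We first bound the regularity of exterior powers, independently of the rank and in any characteristic. We write $\Gamma^t$ for the $t$-th divided power.

\begin{lem}\label{divided}
Let $\cG$ be a $0$-regular vector bundle on $\PP^n_K$ and let $0\leq t<i\leq n$. Then $H^i((\Gamma^t\cG)(m-i))=0$ for all $m\geq\varepsilon(K)$.
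\end{lem}

\begin{proof}
We may assume $t\geq 1$. We first show the vanishing for
\begin{equation}\label{dk}
m\geq (t-1)(n-i).
\end{equation}
Let $\cG_\bullet\to\cG$ be a resolution as in Reminder \ref{regular}(B). Let $\mathcal P_\bullet$ be the associated simplicial sheaf (see \cite{DP}), so that $\mathcal P_l$ is a sum of copies of $\cG_0,\dots,\cG_l$. On an affine open set, $\cG_\bullet\to\cG$ is a homotopy equivalence. So the map from $\mathcal P_\bullet$ to the constant simplicial sheaf $\cG$ is locally a simplicial homotopy equivalence. This property is preserved by any functor applied degreewise. Hence the chain complex of $\Gamma^t\mathcal P_\bullet$ is a resolution of $\Gamma^t\cG$.

The sheaf $\Gamma^t\mathcal P_l$ is a sum of line bundles $\cO(-e)$ with $e\leq tl$. So $H^{i+l}((\Gamma^t\mathcal P_l)(m-i))$ vanishes unless $l=n-i$ and $m-i-t(n-i)<-n$. This is excluded by \eqref{dk}, and Reminder \ref{regular}(C) applies.

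Since $(t-1)(n-i)\leq (t-1)(n-1-t)\leq\lfloor (n-2)^2/4\rfloor$, it remains to treat fields of characteristic $0$ or at least $n-1$. If $t=n-1$, then $i=n$ and \eqref{dk} reads $m\geq 0$. If $t\leq n-2$, then $t!$ is invertible in $K$. So $\Gamma^t\cG$ is a direct summand of the $0$-regular bundle $\cG^{\otimes t}$.
\end{proof}

\begin{lem}\label{exterior}
All exterior powers of a $0$-regular vector bundle $\cE$ on $\PP^n_K$ are $\varepsilon(K)$-regular.
\end{lem}

\begin{proof}
There is an exact sequence $0\to\cG(-1)\to U\otimes\cO\to\cE\to 0$ with a vector space $U$ and a $0$-regular bundle $\cG$. In any characteristic it induces an exact sequence
\begin{equation}\label{wedge}
0\to\cC_s\to\cdots\to\cC_0\to{\textstyle\bigwedge^s}\cE\to 0,\qquad \cC_t=(\Gamma^t\cG)(-t)\otimes{\textstyle\bigwedge^{s-t}}U.
\end{equation}
For $i\geq 1$ and $m\geq\varepsilon(K)$, Lemma \ref{divided} gives $H^{i+t}(\cC_t(m-i))=0$ for all $t$. We conclude by Reminder \ref{regular}(C).
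\end{proof}

\begin{thm}\label{linear}
{\rm (a)} For each non-positive complex $\cF$ on $\PP^n_W$,
\[\rho_1(\cF)\leq\sum_{i=1}^n\binom{n-1}{i-1}\mu_i(\cF)+\varepsilon(K).\]
{\rm (b)} For each pair $(R,M)\in\D^d$,
\[\reg^2(M)\leq\sum_{i=1}^{d-1}\binom{d-2}{i-1}d^i_M(-i)+\varepsilon(R_0).\]
\end{thm}

\begin{proof}
Let $\cN$ be as in Proposition \ref{approx}. We may assume that it has rank $r>0$. With $c:=-\deg\cN$ we have $\cN\cong(\bigwedge^{r-1}\cN^\vee)(-c)$. As $\cN^\vee$ is $0$-regular, Lemma \ref{exterior} gives $\rho_1(\cN)\leq c+\varepsilon(K)$. So (a) follows from Proposition \ref{approx}(a),(b). Statement (b) follows by Reminder \ref{reduction}.
\end{proof}

This bound is attained.

\begin{prop}\label{sharp}
Let $K$ be an infinite field with $\varepsilon(K)=0$ and let $R=K[x_0,\dots,x_n]$. Let $a_1,\dots,a_n$ be non-negative integers with $a_1\geq 1$. Then there is a finitely generated graded $R$-module $M$ with $d^i_M(-i)=a_i$ for $1\leq i\leq n$ and
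\[\reg^2(M)=c:=\sum_{i=1}^n\binom{n-1}{i-1}a_i.\]
\end{prop}

\begin{proof}
The bundle $\cQ:=\bigoplus_{i=1}^n\Omega^{i-1}(i)^{a_i}$ is globally generated of degree $c$. So it is generated by $\rank\cQ+n$ general sections, and we get an exact sequence
\[0\to\cN\to\cO^{\rank\cQ+n}\to\cQ\to 0\]
in which $\cN$ has rank $n$ and degree $-c$. By Reminder \ref{regular}(D),
\begin{equation}\label{diag}
h^i(\cN(-i))=h^{i-1}(\cQ(-i))=a_i\qquad(1\leq i\leq n).
\end{equation}
Let $M:=\bigoplus_mH^0(\cN(m))$. By Theorem \ref{linear} it suffices to show that $H^1(\cN(c-2))\neq 0$.

The bundle $\cG:=\cQ^\vee(1)=\bigoplus_i\Omega^{n-i+1}(n-i+2)^{a_i}$ is $0$-regular. It has the direct summand $\cO$, because $a_1\geq 1$. From the dual of our sequence we form the resolution \eqref{wedge} of $\bigwedge^{n-1}\cN^\vee=\cN(c)$. We split it into short exact sequences
\[0\to\cZ_{t+1}\to\cC_t\to\cZ_t\to 0\qquad(0\leq t\leq n-2)\]
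with $\cZ_0=\cN(c)$ and $\cZ_{n-1}=\cC_{n-1}$. Lemma \ref{divided} gives $H^{t+2}(\cC_t(-2))=0$. So all maps $H^{t+1}(\cZ_t(-2))\to H^{t+2}(\cZ_{t+1}(-2))$ are surjective, and $H^1(\cN(c-2))$ maps onto $H^n(\cC_{n-1}(-2))$. This space is not zero, since $\cO(-n-1)$ is a direct summand of $\cC_{n-1}(-2)$.
\end{proof}

\begin{rem}\label{koszul}
Let $d\geq 3$ and let $U\subseteq\bigwedge^2K^d=H^0(\Omega^1(2))$ be a subspace which generates $\Omega^1(2)$. Let $\cN$ be the kernel of $U\otimes\cO\to\Omega^1(2)$. The modules $\bigoplus_qH^1(\cN(q))$ obtained in this way are the Koszul modules of finite length. As in \eqref{diag}, the numbers $h^i(\cN(-i))$, $i\geq 1$, are $0,1,0,\dots,0$. So, if $\varepsilon(K)=0$, Theorem \ref{linear} gives $H^1(\cN(q))=0$ for $q\geq d-3$. This is \cite[Theorem 1.3]{AFPRW}.

If $\operatorname{char}K=d-3>0$ and $\dim U=2d-3$, then $H^1(\cN(2d-8))\neq 0$ by the vanishing theorem for finite length Koszul modules of \cite{RV}. Hence $\rho_1(\cN)\geq 2d-6>d-2$. So the bound without correction term fails in characteristic $d-3$. \fin
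\end{rem}

\section{Bounds at Higher Levels}

Up to Proposition \ref{bundle} we fix a bundle $\cN$ on $\PP=\PP^n_K$ with a linear coresolution of ranks $b_0,\dots,b_n$, an index $j\in\{1,\dots,n\}$ and a number $b\geq\max\{1,b_j\}$. In the lemmas of this section, $K$ is algebraically closed of characteristic $p>0$.

\begin{nota}
The letters $q$ and $Q$ denote powers of $p$, and $\Phi_q$ is the absolute Frobenius morphism given by $f\mapsto f^q$. We set $\cN_q:=\Phi_q^*\cN$. For a coherent sheaf $\cG$ on $\PP$ let $\chi_\cG$ be its Hilbert polynomial. For a polynomial $f$ let $(\Delta f)(x):=f(x)-f(x-1)$. For integers $k$ and $t$ we consider the following statement:
\begin{quote}
$V(k,t)$: For each coherent sheaf $\cG$ on $\PP$ of dimension $\leq k$ there is a $q_0$ such that $H^j(\cN_q\otimes\cG(m))=0$ for all $q\geq q_0$ and all $m\geq qt$.
\end{quote}
Observe that $V(j-1,t)$ holds for all $t$. \fin
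\end{nota}

Our aim is to pass from $V(k-1,t)$ to $V(k,3t+1)$. We begin with two upper bounds.

\begin{lem}\label{upper}
Let $\cG$ be a $0$-regular coherent sheaf of dimension $\leq k$. Then for all $m\geq 1$
\[h^j(\cN\otimes\cG(m-j))\leq b\sum_{s=0}^{k-j}\binom{m+s-1}{s}(\Delta^s\chi_\cG)(0).\]
\end{lem}

\begin{proof}
Both sides vanish if $k<j$, and we use induction on $k$. Tensor the coresolution with $\cG(-j)$. As $H^{j-l}(\cG(l-j))=0$ for $l<j$, we obtain
\[h^j(\cN\otimes\cG(-j))\leq b_jh^0(\cG)\leq b\,\chi_\cG(0).\]
A general linear form gives an exact sequence $0\to\cG(-1)\to\cG\to\cG'\to 0$. Here $\cG'$ is $0$-regular of dimension $\leq k-1$, and $\chi_{\cG'}=\Delta\chi_\cG$. Therefore
\[h^j(\cN\otimes\cG(m-j))\leq b\,\chi_\cG(0)+\sum_{l=1}^mh^j(\cN\otimes\cG'(l-j)).\]
We conclude by induction and the identity $\sum_{l=1}^m\binom{l+s-1}{s}=\binom{m+s}{s+1}$.
\end{proof}

\begin{lem}\label{asymptotic}
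Let $Y\subseteq\PP$ be an integral closed subscheme of dimension $k\geq j$ and let $t\geq(n+1)b^{1/j}$ be an integer. Then
\[\limsup_{q\to\infty}\frac{h^j\big(\cN_q\otimes\cO_Y(q(t+1))\big)}{q^k}<\frac{\deg Y}{k!}\,(2t)^k.\]
\end{lem}

\begin{proof}
Let $\cG:=(\Phi_{q*}\cO_Y)(k+1)$, a coherent sheaf with support $Y$. By the projection formula, and as $K$ is perfect,
\[h^i(\cV\otimes\cG(x))=h^i\big(\Phi_q^*\cV\otimes\cO_Y(q(x+k+1))\big)\]
for each bundle $\cV$ on $\PP$. So $\cG$ is $0$-regular for large $q$, by Serre vanishing. Moreover $q^{-k}\chi_\cG(x)$ tends to $\deg Y\cdot(x+k+1)^k/k!$. By the mean value theorem,
\[\lim_{q\to\infty}q^{-k}(\Delta^s\chi_\cG)(0)\leq\deg Y\cdot\frac{(k+1)^{k-s}}{(k-s)!}\qquad(0\leq s\leq k).\]
We apply Lemma \ref{upper} with $m=t-k+j$. For $s\leq k-j$ we have $\binom{m+s-1}{s}\leq t^s/s!$. So the upper limit in question is at most
\[\frac{\deg Y}{k!}\sum_{s=0}^{k-j}\binom ks\,b\,t^s(k+1)^{k-s}.\]
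As $k+1\leq n+1\leq t$, we have $b\,t^s(k+1)^{k-s}\leq b(n+1)^jt^{k-j}\leq t^k$ in this sum. The binomial coefficients add up to less than $2^k$, because $j\geq 1$.
\end{proof}

The next lemma is the usual construction of a test element.

\begin{lem}\label{test}
Let $Y\subseteq\PP$ be an integral closed subscheme. There are an integer $\gamma\geq 0$ and a section $0\neq c\in H^0(\cO_Y(\gamma))$ such that for every $Q$ there is an $\cO_Y$-linear map $\varphi_Q:\Phi_{Q*}\cO_Y\to\cO_Y(\gamma)$ with $\varphi_Q(1)=c$.
\end{lem}

\begin{proof}
The map $\cH om(\Phi_{p*}\cO_Y,\cO_Y)\to\cO_Y$ given by evaluation at $1$ is surjective at the generic point. Its source is coherent, so it becomes globally generated after a twist. Hence there are $\gamma_0\geq 0$ and $\psi:\Phi_{p*}\cO_Y\to\cO_Y(\gamma_0)$ with $c_0:=\psi(1)\neq 0$. Twisting gives a map $\psi:\Phi_{p*}(\cO_Y(p\gamma_0))\to\cO_Y(2\gamma_0)$ with $\psi(c_0^p)=c_0^2$. Set $\gamma:=2\gamma_0$ and $c:=c_0^2$, and define
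\[\varphi_1(f):=cf,\qquad\varphi_{pQ}(f):=\psi\big(c_0^{p-2}\varphi_Q(f)\big).\]
By induction, $\varphi_Q(g^Qf)=g\varphi_Q(f)$ and $\varphi_Q(1)=c$.
\end{proof}

In the following lemma it is essential that $q_0$ depends neither on $e$ nor on $s$.

\begin{lem}\label{onto}
Assume $V(k-1,t)$ and let $Y\subseteq\PP$ be an integral closed subscheme of dimension $k$. Then there is a $q_0$ such that for all $q\geq q_0$, all $e\geq 0$ and all $0\neq s\in H^0(\cO_Y(e))$ the multiplication map
\[s:H^j\big(\cN_q\otimes\cO_Y(q(t+1))\big)\longrightarrow H^j\big(\cN_q\otimes\cO_Y(q(t+1)+e)\big)\]
is surjective.
\end{lem}

\begin{proof}
Let $c$ and $\gamma$ be as in Lemma \ref{test}. The zero scheme $Z(c)\subseteq Y$ has dimension less than $k$. Choose $q_0\geq\gamma$ such that the vanishing in $V(k-1,t)$ holds for $\cO_{Z(c)}$ and all $q\geq q_0$. Fix $q\geq q_0$, $e$ and $s$, and write $\cV:=\cN_q|_Y$ and $m:=q(t+1)$. Then $m-\gamma\geq qt$.

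Let $\alpha\in H^j(\cV(m+e))$. By the choice of $q_0$ we have $\alpha=c\beta$ for some $\beta\in H^j(\cV(m+e-\gamma))$. The pullback of $s:\cV(m-\gamma)\to\cV(m+e-\gamma)$ under $\Phi_Q$ is the injective map
\[s^Q:\cN_{qQ}\otimes\cO_Y(Q(m-\gamma))\longrightarrow\cN_{qQ}\otimes\cO_Y(Q(m+e-\gamma)).\]
Its cokernel has a filtration with quotients
\[\cN_{qQ}\otimes\cO_{Z(s)}(Q(m-\gamma)+le),\qquad l=1,\dots,Q.\]
All these twists are at least $qQt$. We apply $V(k-1,t)$ to the single sheaf $\cO_{Z(s)}$ and see that $H^j$ of the cokernel vanishes for some large $Q$, which may depend on $s$. For this $Q$ we can write
\[\Phi_Q^*\beta=s^Q\beta'\qquad\text{with }\beta'\in H^j\big(\Phi_Q^*(\cV(m-\gamma))\big).\]

For each bundle $\cE$ on $Y$, the map $\varphi_Q$ induces an additive map
\[\varphi:H^j(\Phi_Q^*\cE)=H^j(\cE\otimes\Phi_{Q*}\cO_Y)\longrightarrow H^j(\cE(\gamma)).\]
It is natural in $\cE$, and $\varphi\circ\Phi_Q^*$ is multiplication by $c$. Hence
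\[\alpha=c\beta=\varphi(\Phi_Q^*\beta)=\varphi(s^Q\beta')=s\,\varphi(\beta'),\]
where $\varphi(\beta')\in H^j(\cV(m))$.
\end{proof}

\begin{lem}\label{step}
Let $j\leq k\leq n$ and let $t\geq(n+1)b^{1/j}$ be an integer. Then $V(k-1,t)$ implies $V(k,3t+1)$.
\end{lem}

\begin{proof}
A coherent sheaf has a finite filtration with quotients of the form $\cO_Y(-a)$, where $a\in\Z$ and $Y$ is an integral closed subscheme of its support. So it suffices to treat $\cG=\cO_Y(-a)$. By our hypothesis we may assume that $\dim Y=k$.

Suppose that the claim fails for $\cG$. Then there are arbitrarily large $q$ for which
\[H^j\big(\cN_q\otimes\cO_Y(q(t+1)+e)\big)\neq 0\quad\text{for some }e\geq 2tq-a.\]
Let $\xi$ be a non-zero linear form on this space. If $q$ is large, Lemma \ref{onto} shows that the linear map
\[H^0(\cO_Y(e))\longrightarrow H^j\big(\cN_q\otimes\cO_Y(q(t+1))\big)^\vee,\qquad s\mapsto\xi\circ s,\]
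is injective. Therefore
\[h^j\big(\cN_q\otimes\cO_Y(q(t+1))\big)\geq h^0(\cO_Y(2tq-a))=\frac{\deg Y}{k!}(2t)^kq^k+O(q^{k-1})\]
for infinitely many $q$. This contradicts Lemma \ref{asymptotic}.
\end{proof}

\begin{prop}\label{bundle}
Let $K$ be any field and let $\cN$, $j$ and $b$ be as above. If $H^j(\cN(m))\neq 0$, then
\[m+j+1\leq 2(n+1)\,3^{n-j+1}\,b^{1/j}.\]
\end{prop}

\begin{proof}
First let $K$ have positive characteristic. We may assume that it is algebraically closed. Set $t_{j-1}:=\lceil(n+1)b^{1/j}\rceil$ and $t_k:=3t_{k-1}+1$ for $j\leq k\leq n$. By Lemma \ref{step}, the statement $V(n,t_n)$ holds. So, if $m\geq t_n$, then $H^j(\cN_q(qm))=0$ for large $q$. The map $\cO_\PP\to\Phi_{q*}\cO_\PP$ splits, so $H^j(\cN(m))$ embeds into this group. Thus $H^j(\cN(m))\neq 0$ implies
\begin{align*}
m+j+1\leq t_n+j&=3^{n-j+1}\big(t_{j-1}+\tfrac12\big)+j-\tfrac12\\
&\leq 3^{n-j+1}\big((n+1)b^{1/j}+j+1\big).
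\end{align*}
As $j+1\leq(n+1)b^{1/j}$, the claim follows.

Now let $K$ have characteristic $0$. The complex $\cL^0\to\cdots\to\cL^n$ is defined over a finitely generated $\Z$-subalgebra $A$ of $K$. After inverting a non-zero element of $A$, it is exact in positive degrees on $\PP^n_A$. It is then a linear coresolution of a bundle $\cN_A$ with $\cN_A\otimes_AK=\cN$. By semicontinuity, $H^j(\cN(m))\neq 0$ implies the same non-vanishing on the fibre over any maximal ideal of $A$. That fibre is defined over a finite field and has a linear coresolution of the same ranks. So the first case applies.
\end{proof}

\begin{thm}\label{main}
Let $1\leq j\leq n=d-1$.

{\rm (a)} For each non-positive complex $\cF$ on $\PP^n_W$,
\[\rho_j(\cF)\leq 5^d\big(\mu_j(\cF)+\cdots+\mu_n(\cF)\big)^{1/j}.\]

{\rm (b)} For each pair $(R,M)\in\D^d$ we have $\reg^{j+1}(M)\leq 5^d\sigma_j(M)^{1/j}$.
\end{thm}

\begin{proof}
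By Reminder \ref{reduction} it suffices to prove (a). Let $h:=\sum_{i\geq j}\mu_i(\cF)$. If $h=0$ we use Reminder \ref{regular}(A). So let $h\geq 1$. If $j=1$, Theorem \ref{linear} gives $\rho_1(\cF)\leq 2^{n-1}h+n^2/4\leq 5^dh$.

Let $j\geq 2$ and choose $\cN$ as in Proposition \ref{approx}. Then $b_i\leq 2^nh$ for all $i\geq j$. We apply Proposition \ref{bundle} to each of these indices $i$ and get
\[\rho_j(\cN)\leq\max_{j\leq i\leq n}2(n+1)3^{n-i+1}(2^nh)^{1/i}\leq\tfrac23(n+1)(3\sqrt2)^nh^{1/j}.\]
Since $5/(3\sqrt2)>7/6$ and $\frac23(n+1)\leq 5(1+\frac n6)\leq 5(\frac76)^n$, this is at most $5^{n+1}h^{1/j}$. We conclude by Proposition \ref{approx}(a).
\end{proof}

\begin{exam}\label{segre}
Let $1\leq j\leq n$ and $t\geq 1$. Over any field, let $R$ be the homogeneous coordinate ring of the Segre variety $\PP^{n-j}\times\PP^j$, and let $M$ be the module of twisted global sections of $\cO(j,-t)$. Then $(R,M)\in\D^d$. By the K\"unneth formula, $d^i_M(-i)=0$ for $i\neq j$, and
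\[d^j_M(m-j)=\binom{m+n-j}{n-j}\binom{t-m+j-1}{j}\qquad(0\leq m<t).\]
Hence $\sigma_0(M)=\binom{t+j-1}{j}\leq t^j$ and $\reg^{j+1}(M)\geq t$. So, among all pairs in $\D^d$ with $\sigma_0(M)\leq h$, where $h\geq 1$, the largest value of $\reg^{j+1}(M)$ lies between $\lfloor h^{1/j}\rfloor$ and $5^dh^{1/j}$. \fin
\end{exam}

\section{Further Bounding Results}

Recall from \cite{BJL2} that a \emph{quasi-diagonal} is a set $\{(i,m_i)\mid 0\leq i<d\}$ with $m_0>\cdots>m_{d-1}$. Each quasi-diagonal bounds regularity with the same exponents as the diagonal.

\begin{cor}\label{quasi}
Let $m_0>\cdots>m_{d-1}$ be integers, let $r_i:=m_i+i$ and let $1\leq j<d$. If $(R,M)\in\D^d$ satisfies $d^i_M(m_i)\leq h$ for $j\leq i<d$, then
\[\reg^{j+1}(M)\leq r_j+5^d\big(d\,2^{d(r_j-r_{d-1})}\,h\big)^{1/j}.\]
For no quasi-diagonal can the exponent $1/j$ of $h$ be lowered.
\end{cor}

\begin{proof}
We have $r_j\geq\cdots\geq r_n$. For $r\geq r_n$ set
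\[u(r):=\max\{d^i_M(r-i)\mid j\leq i\leq n,\ r_i\leq r\}.\]
Then $u(r_n)\leq h$, and Reminder \ref{regular}(A) gives $u(r+1)\leq\max\{h,2^du(r)\}$. Hence
\[\sigma_j(M(r_j))\leq d\,u(r_j)\leq d\,2^{d(r_j-r_n)}h,\]
and we apply Theorem \ref{main} to $M(r_j)$. The last claim follows from Example \ref{segre}, in which each fixed entry of the table is $O(t^j)$.
\end{proof}

Next we describe how large the entries to the right of the diagonal can be. Statement (a) below is of the kind found in \cite{BMM} and is included for comparison.

\begin{cor}\label{size}
Let $1\leq j\leq n$, $h\geq 1$ and $m\geq 0$. Let $B_j(h,m)$ be the supremum of $d^j_M(m-j)$ over all $(R,M)\in\D^d$ with $\sigma_0(M)\leq h$. Then
\begin{enumerate}
\item[(a)] $B_j(h,m)\leq h(2m+1)^{n-j}$;
\item[(b)] $B_j(h,m)\geq h(m+1)^{n-j}/(4^nn!)$ if $m\leq\frac14h^{1/j}$;
\item[(c)] $B_j(h,m)=0$ if $m\geq 5^dh^{1/j}$.
\end{enumerate}
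\end{cor}

\begin{proof}
(a) We may assume that $R_0$ is local with infinite residue field and that $M$ has no $R_+$-torsion. Then there is an $M$-regular linear form $x$. We have $\sigma_0(M/xM)\leq 2h$ and
\[d^j_M(m-j)\leq h+\sum_{l=1}^md^j_{M/xM}(l-j).\]
The sum vanishes if $n=j$, and the claim follows by induction on $n$.

(b) Use Example \ref{segre} with $t=\lfloor h^{1/j}\rfloor$, and observe that $t-m\geq\frac14h^{1/j}$.

(c) This follows from Theorem \ref{main}.
\end{proof}

Since our bounds hold for complexes, duality turns them into bounds to the left of the diagonal. By Serre's theorem, the hypothesis of the next result holds if $\widetilde M$ has depth at least $\delta$ at all closed points of $\Proj(R)$.

\begin{thm}\label{severi}
Let $(R,M)\in\D^d$ and $1\leq\delta<d$. Assume that $d^l_M(m)=0$ for all $l<\delta$ and all $m\ll 0$. If $0\leq i<\delta$ and $d^i_M(m)\neq 0$, then
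\begin{enumerate}
\item[(a)] $1-m-i\leq\sum_{l=0}^{\delta-1}\binom{d-2}{\delta-1-l}d^l_M(-l)+\varepsilon(R_0)$;
\item[(b)] $1-m-i\leq 5^d\big(\sum_{l=0}^id^l_M(-l)\big)^{1/(\delta-i)}$.
\end{enumerate}
The exponent in {\rm (b)} is optimal.
\end{thm}

\begin{proof}
Let $\cF$ be the sheaf on $\PP^n_W$ of Reminder \ref{reduction}, let $w:=\dim W\in\{0,1\}$ and set
\[\cF':=R\cH om\big(\cF,\cO(\delta-n-1)\big)[n+w-\delta].\]
This complex is bounded, as $\PP^n_W$ is regular. The cohomology modules of all twists of $\cF$ have finite length. So Grothendieck duality for $\PP^n_W$ over $W$ gives
\[H^j(\cF'(x))\cong\Ext^w_W\big(H^{\delta-j}(\cF(-x-\delta)),W\big),\]
a module of length $d^{\delta-j}_M(-x-\delta)$. By our hypothesis it vanishes for $j>0$ and $x\gg 0$. Hence $\cF'$ is non-positive. Moreover $\mu_j(\cF')\leq d^{\delta-j}_M(j-\delta)$ for $1\leq j\leq\delta$, and $\mu_j(\cF')=0$ for $j>\delta$. Finally $d^i_M(m)\neq 0$ implies
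\[1-m-i\leq\rho_{\delta-i}(\cF')\leq\rho_1(\cF').\]
Now (a) and (b) follow from Theorems \ref{linear}(a) and \ref{main}(a).

For the last claim take the line bundle $\cO(-1,t+i)$, $t\geq 0$, on the Segre variety $\PP^i\times\PP^{\delta-i}$. The sum in (b) equals $\binom{t+\delta-i}{\delta-i}$, and the $i$-th cohomology does not vanish in degree $m=-t-i$.
\end{proof}

Our last result includes the local cohomology at levels $0$ and $1$. It shows that the regularity of a module can exceed the degrees of a presentation only by a linear function of one diagonal of local cohomology.

\begin{cor}
Let $R=K[x_1,\dots,x_d]$ and let $M$ be a finitely generated graded $R$-module with generators of degrees $\leq r$ and relations of degrees $\leq r+1$. Then
\[\reg(M)\leq r+\sum_{i=0}^{d-2}\binom{d-2}{i}\dim_KH^i_{R_+}(M)_{r+1-i}+\varepsilon(K).\]
\end{cor}

\begin{proof}
Let $0\to Z\to F_1\to F_0\to M\to 0$ be the exact sequence given by the presentation. The free modules have local cohomology only at level $d$, and $H^d_{R_+}(F_1)$ vanishes in degrees greater than $r+1-d$. So for $0\leq i\leq d-2$,
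\[d^{i+1}_{Z(r+2)}(-i-1)=\dim_KH^{i+2}_{R_+}(Z)_{r+1-i}=\dim_KH^i_{R_+}(M)_{r+1-i}.\]
As $Z$ has depth at least $2$, we have $\reg(Z)=\reg^2(Z)$. Moreover $\reg(M)\leq\max\{r,\reg(Z)-2\}$. It remains to apply Theorem \ref{linear} to $Z(r+2)$.
\end{proof}

\end{document}
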